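\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\SG{\mathcal{SG}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Traces of all orders on the Sierpinski gasket]{Traces of Sobolev spaces of all orders on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trace of the Sobolev space $L^p_\sigma$ on the Sierpinski gasket to the bottom line, for every $1<p<\infty$ and every order $\sigma$ at which a trace exists. Cao, Li, Strichartz and Talwai did this for $p=2$ and $\frac{\log3}{\log5}<\sigma\le2$. For low orders the trace space is a Besov space. Above the continuity threshold it is described by explicit finite differences, except along one arithmetic progression of orders. At those orders we find the extra, nonlocal condition, and we prove that no finite difference description exists. As a consequence, no linear extension map is bounded for the domains of both $\Delta$ and $\Delta^2$.
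\end{abstract}
\maketitle

\section{Introduction}
We study which functions on the bottom line of the Sierpinski gasket $\SG$ are restrictions of Sobolev functions. The question goes back to A. Jonsson \cite{Jo}, who answered it for functions of finite energy.

We first recall what is known. Let $q_0,q_1,q_2$ be the corners of $\SG$ and $F_ix=\frac12(x+q_i)$, so that $\SG=\bigcup_iF_i\SG$. The segment $\overline{q_1q_2}$ is identified with $I=[0,1]$, where $q_1=0$ and $q_2=1$. Let $\mu$ be the normalized Hausdorff measure, $\mathcal E$ the standard Dirichlet form and $\Delta$ its Laplacian \cite{Ki,S2}. We use the following scale of spaces, without boundary conditions (see \cite{S1,CQ2,CLST}).

\begin{definition}
For an integer $k\ge0$, let $L^p_{2k}=L^p_{2k}(\SG)$ be the domain of $\Delta^k$ in $L^p(\SG)$, with norm $\sum_{j\le k}\|\Delta^ju\|_p$. For $0<\theta<1$, let $L^p_{2k+2\theta}$ be the complex interpolation space $[L^p_{2k},L^p_{2k+2}]_\theta$.
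\end{definition}

Unless otherwise stated, $1<p<\infty$ is fixed. Define $r=r(\sigma)$, $\alpha=\alpha(\sigma)$ and $\kappa$ by
\[r=5^{\sigma/2}3^{-1/p}=2^{\alpha-1/p},\qquad \kappa=2^{1-1/p}.\]
Let $\lambda=\lim_n\Lambda_n^{1/n}$, where
\[\Lambda_n=\Big(\sum_{w\in\{1,2\}^n}\|M_{w_n}\cdots M_{w_1}\|^p\Big)^{1/p},\quad
M_1=\frac15\begin{pmatrix}3&0\\1&1\end{pmatrix},\quad M_2=\frac15\begin{pmatrix}1&1\\0&3\end{pmatrix},\]
and $\|M\|$ is the sum of the absolute values of the entries. Four critical orders $0<b_0<b_1<b_2\le b_3<2$ are given by
\[r(b_0)=2^{-1/p},\qquad r(b_1)=1,\qquad r(b_2)=\lambda^{-1},\qquad r(b_3)=\kappa.\]
For $p=2$ we have $\lambda^2=\frac{17+\sqrt{73}}{50}$ (compare \cite[Proposition 3.2]{CLST}), and
\[b_0=\tfrac{\log(3/2)}{\log5}\approx0.252,\quad b_1=\tfrac{\log3}{\log5}\approx0.683,\quad b_2\approx1.100,\quad b_3=\tfrac{\log6}{\log5}\approx1.113.\]
Jonsson's theorem is the case $\sigma=1$ of part (a) below.

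\begin{theorem}[Cao, Li, Strichartz and Talwai \cite{CLST}]\label{old}
Let $p=2$.

(a) If $b_1<\sigma<b_2$, then $L^2_\sigma|_I$ is the Besov space $B^{2,2}_\alpha(I)$.

(b) If $b_1<\sigma\le2$, then $L^2_\sigma|_I$ is the space $\cT^1_\sigma$ in \eqref{Tdef}.
\end{theorem}

Related results include traces of Dirichlet forms to self-similar subsets \cite{HK}, traces to the middle line of $\SG$ \cite{LS,CQ2}, and the behavior of Sobolev functions at boundary points \cite{CQ3}. The paper \cite{CQ2} treats high orders, but the middle line meets $\SG$ in a single convergent sequence. For the bottom line, the orders $\sigma>2$ were left open in \cite[Section 5]{CLST}, with the expectation that more complicated differences would describe the trace. We show that this is true outside a sequence of orders and false on that sequence, and we find the trace in both cases.

For each $m\ge1$ we define a difference operator $D_m$ (Definition \ref{diff}). For $w\in\{1,2\}^n$, the vector $D_mf(w)$ consists of fixed linear combinations of finitely many values of $f$ on the dyadic interval $F_wI$ and its right neighbor. Put
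\begin{equation}\label{Tdef}
\cT^m_\sigma=\Big\{f\in C(I):\sum_{n=0}^\infty5^{n\sigma p/2}3^{-n}\sum_{w\in\{1,2\}^n}|D_mf(w)|^p<\infty\Big\}.
\end{equation}
Call $\sigma$ \emph{exceptional} if $\sigma=2j+b_3$ for an integer $j\ge1$. Our main result is the following.

\begin{theorem}\label{main}
Let $m\ge1$ and $\sigma>b_1$. Then $L^p_\sigma|_I=\cT^m_\sigma$ if and only if $\sigma<2m+b_2$ and $\sigma$ is not exceptional.
\end{theorem}

Since $m$ is arbitrary, this covers every non-exceptional $\sigma>b_1$. The case $m=1$ shows that the exact range of Theorem \ref{old}(b) is $b_1<\sigma<2+b_2$.

At an exceptional order we need one more difference, $d_jf(w)$. It predicts, from the values of $f=u|_I$, the increment of $\Delta^ju$ across $F_wI$.

\begin{theorem}\label{exc}
Let $\sigma=2j+b_3$ with $1\le j<m$.

(a) $L^p_\sigma|_I$ is the space $\hat\cT^m_\sigma$ of those $f\in\cT^m_\sigma$ for which
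\[\hat d_jf(w)=d_jf(w)-\lim_{l\to\infty}\sum_{v\in\{1,2\}^l}d_jf(wv)\]
exists for all $w$ and satisfies $\sum_n2^{n(p-1)}\sum_{w\in\{1,2\}^n}|\hat d_jf(w)|^p<\infty$.

(b) $L^p_\sigma|_I$ is not of the form \eqref{Tdef}, whatever finite difference scheme (Definition \ref{scheme}) is put in place of $D_m$.
\end{theorem}

The next theorem covers the remaining orders, where functions need not be continuous.

\begin{theorem}\label{low}
The restriction of continuous functions extends to a bounded map $R:L^p_\sigma\to L^p(I)$ if and only if $\sigma>b_0$. For such $\sigma$, its range $L^p_\sigma|_I$ equals $B^{p,p}_\alpha(I)$ if and only if $\sigma<b_2$.
\end{theorem}

Each identification above holds with equivalent norms and comes with a bounded linear extension map. In the range of Theorem \ref{old}(b), one extension map serves for all orders and the trace spaces are stable under interpolation \cite{CLST}. Both properties break down at the exceptional orders.

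\begin{corollary}\label{interp}
Let $b_1<\sigma_0<\sigma_1$, with $\sigma_0,\sigma_1$ not exceptional.

(a) Let $0<\theta<1$ and $\sigma=(1-\theta)\sigma_0+\theta\sigma_1$. Then $[L^p_{\sigma_0}|_I,L^p_{\sigma_1}|_I]_\theta=L^p_\sigma|_I$ if and only if $\sigma$ is not exceptional.

(b) There is a linear extension map that is bounded at both orders $\sigma_0,\sigma_1$ if and only if no exceptional order lies between them. In particular, there is none for the orders $2$ and $4$.
\end{corollary}

The exceptional orders arise from multiharmonic functions that vanish on $I$. Because of them, local values of $u|_I$ give approximate increments of $\Delta^ju$ along $I$, but not its values. To extend a function we must correct these increments so that they add up exactly. The correction is controlled by a Hardy inequality, which fails for exactly one weight.

The paper is organized as follows. Section 2 describes multiharmonic functions on $I$. Section 3 relates Sobolev functions to their local approximations and proves Theorem \ref{low}. Section 4 contains the restriction and extension theorems for $\cT^m_\sigma$ and $\hat\cT^m_\sigma$. Section 5 treats the exceptional orders and completes the remaining proofs. Section 6 deals with $p=\infty$ and answers a question of \cite{CLST} on the Besov regularity of multiharmonic functions.

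We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $p$, on the orders, and on the degrees of the multiharmonic functions involved. The norm of $L^\infty(I)$ is denoted by $\|\cdot\|_I$.

\section{The Laplacian and multiharmonic functions}
We begin with standard facts from \cite{Ki,S2}. For a word $w$ of length $|w|=n$, write $F_w=F_{w_1}\cdots F_{w_n}$ and $Z_w=F_w\SG$. We use the normalization $\Delta=\frac32\lim5^n\Delta_n$, where $\Delta_n$ is the graph Laplacian. Then $\Delta(u\circ F_w)=5^{-n}(\Delta u)\circ F_w$. The Green operator $G$, which inverts $-\Delta$ with zero values on $V_0=\{q_0,q_1,q_2\}$, is bounded from $L^1$ to $C(\SG)$. With indices modulo $3$, the normal derivative of $u\in L^p_2$ is
\begin{equation}\label{normal}
\begin{aligned}
\partial_nu(q_i)&=\lim_{l\to\infty}(5/3)^l\big(2u(q_i)-u(F_i^lq_{i+1})-u(F_i^lq_{i-1})\big)\\
&=2u(q_i)-u(q_{i+1})-u(q_{i-1})+\int\varphi_i\,\Delta u\,d\mu,
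\end{aligned}
\end{equation}
where $\varphi_i$ is harmonic and $\varphi_i(q_k)=\delta_{ik}$. Put
\[\nu^0_ju=-\partial_n\Delta^ju(q_1),\qquad \nu^1_ju=\partial_n\Delta^ju(q_2).\]
The \emph{jets} of $u\in L^p_{2m}$ at the three corners are the vectors
\[J_tu=(\Delta^ju(t),\nu^t_ju)_{j<m}\quad(t=0,1),\qquad J_\uparrow u=(\Delta^ju(q_0),\partial_n\Delta^ju(q_0))_{j<m}.\]
Suppose a function is of class $L^p_{2m}$ on each cell of level $n$. It belongs to $L^p_{2m}(\SG)$ exactly when, at each junction and for each $j<m$, the two values of $\Delta^ju$ agree and its two normal derivatives sum to zero.

Let $\cH_k=\ker\Delta^{k+1}$, a space of dimension $3k+3$ with the supremum norm. Elements of $\bigcup_k\cH_k$ are called multiharmonic. For $m\ge0$ set
\[\cG_m=\{h\in\cH_m:\Delta^mh\text{ is constant}\}.\]
We write $\check u$ for the reflection of $u$ that exchanges $q_1$ and $q_2$. Note that $\nu^0_j\check u=-\nu^1_ju$.

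The first lemma is the Hermite interpolation of \cite{SU}.

\begin{lemma}\label{hermite}
There are linear maps $H_1,H_\uparrow:\CC^{2m}\to L^\infty_{2m}$ such that $J_1H_1\xi=J_\uparrow H_\uparrow\xi=\xi$, the other two jets of each function vanish, and $H_\uparrow\xi=0$ on $Z_1\cup Z_2$.
\end{lemma}
\begin{proof}
If all three jets of $h\in\cH_{2m-1}$ vanish, Green's formula gives $\int|\Delta^mh|^2=\int\bar h\,\Delta^{2m}h=0$, and then $h=0$. Since $\dim\cH_{2m-1}=6m$, the jets can be prescribed freely. This gives $H_1$. For $H_\uparrow$, do the same on the cell $Z_0$ and extend by zero.
\end{proof}

Next we choose a basis adapted to $I$. Up to constant factors, $S_j$ and $T_j$ below are monomials of \cite{NSTY}. The functions $C_j$ come from eigenfunctions that are constant along an edge. Such eigenfunctions were observed in \cite{DSV}; see also \cite{QT}.

Let $\Phi$ be the function, analytic near $0$, determined by
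\[\Phi(5z)=\Phi(z)(5+\Phi(z)),\qquad\Phi(0)=0,\qquad\Phi'(0)=\tfrac23.\]
With $x_n=\Phi(5^{-n}z)$, define
\[\beta(z)=\sum_{j\ge0}\beta_jz^j=\frac12\prod_{n\ge1}\frac{(1+x_n/2)(1+x_n/5)}{1+x_n/6},\qquad\gamma(z)=\sum_{j\ge0}\gamma_jz^j=\frac{\Phi(z)}z.\]

\begin{lemma}\label{basis}
There are functions $C_j,S_j,T_j$, $j\ge0$, such that those with $j\le k$ form a basis of $\cH_k$, $\Delta$ lowers each positive index by one, and:

(a) $C_j\circ F_1=5^{-j}C_j$, $\ S_j\circ F_1=3\cdot5^{-j-1}S_j$, $\ T_j\circ F_1=5^{-j-1}T_j$;

(b) $C_0=1$, and $C_j|_I=0$ for $j\ge1$;

(c) at $(q_0,q_1,q_2)$, $S_j$ has values $(\beta_j,0,\beta_j)$ and $T_j$ has values $(-\gamma_j,0,\gamma_j)$;

(d) $\nu^0_iS_j=\delta_{ij}$ and $\nu^0_iT_j=\nu^0_iC_j=\nu^1_iC_j=0$.
\end{lemma}
\begin{proof}
For small real $z$, the equation $\Delta u=zu$ has a unique solution with given boundary values. It is $(1+zG)^{-1}h$, where $h$ is the harmonic function with those values. By spectral decimation (\cite{FS}, \cite[Section 3.2]{S2}), with $x=\Phi(z/5)$,
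\begin{equation}\label{decim}
u(F_iq_j)=\frac{(4+x)(u(q_i)+u(q_j))+2u(q_k)}{(2+x)(5+x)},\qquad\{i,j,k\}=\{0,1,2\}.
\end{equation}
Let $C^z,S^z,T^z$ be the solutions with boundary values
\[(1+\tfrac12\Phi(z),1,1),\qquad(\beta(z),0,\beta(z)),\qquad(-\gamma(z),0,\gamma(z)).\]
Since $\Phi(z)=x(5+x)$, formula \eqref{decim} gives $C^z(F_1q_2)=1$ and $C^z(F_1q_0)=1+x/2$. It also gives
\[S^z(F_1q_2)=\frac{(6+x)\beta(z)}{(2+x)(5+x)}=\tfrac35\beta(z/5),\qquad T^z(F_1q_2)=\frac{\gamma(z)}{5+x}=\tfrac15\gamma(z/5).\]
By symmetry and uniqueness,
\[C^z\circ F_1=C^z\circ F_2=C^{z/5},\qquad S^z\circ F_1=\tfrac35S^{z/5},\qquad T^z\circ F_1=\tfrac15T^{z/5}.\]
In particular $C^z=1$ at all dyadic points, and so on $I$.

Let $C_j,S_j,T_j$ be the coefficients of $z^j$. Then $\Delta$ lowers the index, and $C_0,S_0,T_0$ is a basis of $\cH_0$. The basis property and (a)--(c) follow. For (d), reduce to $i=0$, insert (a) and (c) in the limit in \eqref{normal}, and use $\beta_0=\frac12$ and $\check C_j=C_j$.
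\end{proof}

We need to know that no $\beta_j$ vanishes. This appears as a hypothesis in \cite[Assumption 3.2]{CQ1} and \cite[Section 4.1]{JL}. We prove it by a $3$-adic argument.

\begin{lemma}\label{nonzero}
For every $j\ge0$, we have $\gamma_j>0$ and $\beta_j\ne0$.
\end{lemma}
\begin{proof}
Put $\Psi(y)=\frac13\Phi(9y/2)=\sum_{j\ge1}\psi_jy^j$. Then $\psi_1=1$ and
\begin{equation}\label{psi}
5(5^{j-1}-1)\psi_j=3\sum_{i=1}^{j-1}\psi_i\psi_{j-i}\qquad(j\ge2).
\end{equation}
So all $\psi_j$, and hence all $\gamma_j$, are positive rationals.

Let $\ord$ be the $3$-adic valuation. The number $\ord(5^i-1)$ is $0$ for odd $i$ and $1+\ord i$ for even $i$. Hence
\[e(n):=\sum_{i=1}^n\ord(5^i-1)=\sum_{k\ge0}\Big\lfloor\frac n{2\cdot3^k}\Big\rfloor\]
is nondecreasing, superadditive, and at most $3n/4$. We claim that $\ord\psi_j\ge j-1-e(j-1)$. This holds for $j=1$, and by induction \eqref{psi} gives
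\[\ord\psi_j\ge1+(j-2)-e(j-2)-\ord(5^{j-1}-1)=j-1-e(j-1).\]
Thus $\ord\psi_j>0$ for $j\ge2$; that is, $\Psi\equiv y\pmod3$.

Write $B(y)=\beta(9y/2)=\sum B_jy^j$. The product formula gives $B(y)=\varrho(y)B(5y)$, where
\[\varrho=\sum_{i\ge0}\varrho_iy^i=\frac{1+\Psi/2}{(1+3\Psi/2)(1+3\Psi/5)}\equiv1+\frac y2\pmod3.\]
Therefore
\[(1-5^j)B_j=\sum_{i=1}^j\varrho_i5^{j-i}B_{j-i}.\]
We show that $\ord B_j=-e(j)$, starting from $B_0=\frac12$. If this holds below $j$, the term $i=1$ has valuation $-e(j-1)$, and every other term has larger valuation. So $\ord B_j=-e(j-1)-\ord(5^j-1)=-e(j)$. In particular $B_j\ne0$.
\end{proof}

Put $s_j=3\cdot5^{-j-1}$. By Lemma \ref{basis}, the coefficient of $S_j$ in a multiharmonic function $h$ is $\nu^0_jh$. If $\tau_j$ is the coefficient of $T_j$, then
\begin{equation}\label{geom}
h(2^{-l})-h(0)=\sum_j\beta_j(\nu^0_jh)\,s_j^l+\sum_j\gamma_j\tau_j\,5^{-(j+1)l},\qquad l\ge0.
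\end{equation}
For $m\ge1$ let
\[\mathcal P_m=\spn\{1,S_j,T_j:j<m\},\qquad X_m=\{0\}\cup\{2^{-l}:0\le l<2m\}.\]

\begin{proposition}\label{kernel}
(a) A multiharmonic function vanishes on $I$ if and only if it lies in $\spn\{C_j:j\ge1\}$.

(b) For $f\in C(I)$ there is a unique $\Pi f\in\mathcal P_m$ equal to $f$ on $X_m$. If $h\in\cG_m$, then $\Pi h=h$ on $I$.

(c) For $h\in\cH_k$, $j\ge0$ and $t\in\{0,1\}$,
\[|\nu^t_jh|+|\Delta^jh(1)-\Delta^jh(0)|\lesssim\|h\|_I,\qquad\|h\|_\infty\lesssim\|h\|_I+\sum_{i\ge1}|\Delta^ih(t)|.\]
\end{proposition}
\begin{proof}
The ratios in \eqref{geom} are distinct and $\beta_j\gamma_j\ne0$. So (a) and the first part of (b) follow from the invertibility of Vandermonde matrices, as in \cite[Theorem 3.8]{CQ1}. The rest of (b) holds because $\cG_m=\mathcal P_m\oplus\spn\{C_1,\dots,C_m\}$. For (c), note that $\Delta^iC_j=\delta_{ij}$ on $I$. By (a) and Lemma \ref{basis}(d), in each inequality the left side vanishes whenever the right side does. This suffices in finite dimensions.
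\end{proof}

The last lemma explains the matrices $M_1,M_2$.

\begin{lemma}\label{matrices}
The map $\nu_mh=(\nu^0_mh,\nu^1_mh)^T$ sends $\cH_m$ onto $\CC^2$, has kernel $\cG_m$, and satisfies $\nu_m(h\circ F_i)=5^{-m}M_i\nu_mh$ for $i=1,2$. Moreover $\Lambda_n\ge\lambda^n$ and $\kappa^{-1}\le\lambda<1$.
\end{lemma}
\begin{proof}
Applying $\Delta^m$ reduces the first statement to $m=0$. If $h$ has boundary values $(a,b,c)$, then $\nu_0h=(a+c-2b,\,2c-a-b)^T$, and we use \eqref{decim} with $x=0$.

The sequence $\Lambda_n$ is submultiplicative, so $\lambda=\inf\Lambda_n^{1/n}$. The matrix $M_1+M_2$ is stochastic, so the norms of the $2^n$ products of length $n$ sum to $2$. Each norm is at most $2(3/5)^n$, since the row sums of $M_i$ are at most $3/5$. H\"older's inequality gives $2\kappa^{-n}\le\Lambda_n\le2(3/5)^{n(1-1/p)}$.
\end{proof}

\section{Local approximation and a trace theorem for low orders}
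In this section we replace a Sobolev function by one multiharmonic function for each cell along $I$. This follows the Euclidean method of local polynomial approximation and Whitney extension \cite{JW}.

\smallskip
\textsc{Notation.} Let $\Omega_n=\{1,2\}^n$, $\Omega=\bigcup_{n\ge0}\Omega_n$ and $I_w=F_wI$. For $w\in\Omega_n$, let $w^+\in\Omega_n$ label the next interval to the right. Quantities that involve $w^+$ are taken to be zero when there is no such interval. For a family $a=(a_w)_{w\in\Omega}$ in a Banach space, and $s>0$, put
\[|a|_n=\Big(\sum_{w\in\Omega_n}\|a_w\|^p\Big)^{1/p},\qquad\|a\|_{\ell(s)}=\Big(\sum_{n\ge0}s^{np}|a|_n^p\Big)^{1/p},\]
and $|a|_n=0$ for $n<0$. We have $[\ell(s),\ell(s')]_\theta=\ell(s^{1-\theta}s'^{\,\theta})$ \cite[Chapter 5]{BL}. Young's inequality gives
\begin{equation}\label{young}
|a|_n\le\sum_{l\in\mathbb Z}c_l|a'|_{n+l}\ \text{ for all }n\quad\Longrightarrow\quad\|a\|_{\ell(s)}\le\Big(\sum_lc_ls^{-l}\Big)\|a'\|_{\ell(s)}.
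\end{equation}

\begin{definition}
A \emph{field} is a family $P=(P_w)_{w\in\Omega}$ in one of the spaces $\cH_{m-1}$. Set $\partial P(\emptyset)=P_\emptyset$ and
\[\partial P(wi)=P_{wi}-P_w\circ F_i,\qquad[P](w)=J_0P_{w^+}-J_1P_w.\]
Put $\|P\|_{(s)}=\|\partial P\|_{\ell(s)}+\|[P]\|_{\ell(s)}$. Let $P^{(n)}$ be the function on $I$ equal to $P_w\circ F_w^{-1}$ inside $I_w$, $w\in\Omega_n$. We use the same notation for families in $L^\infty_{2m}$.
\end{definition}

Increasing $m$ does not change the norm of a field, because the new entries of the jets are zero.

\begin{lemma}\label{limit}
Let $P$ be a field, and suppose $a_w=\|\partial P(w)\|_I$ belongs to $\ell(s)$ with $s>2^{-1/p}$. Then $f=\tr P:=\lim P^{(n)}$ exists in $L^p(I)$, and $\|f\|_p\lesssim\|a\|_{\ell(s)}$. If $s>1$, then $\epsilon_w=\|f\circ F_w-P_w\|_I$ satisfies $\|\epsilon\|_{\ell(s)}\lesssim\|a\|_{\ell(s)}$. If in addition $\|P\|_{(s)}<\infty$, then $f$ is continuous.
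\end{lemma}
\begin{proof}
The difference $P^{(n)}-P^{(n-1)}$ has norm at most $2^{-n/p}|a|_n$ in $L^p(I)$, and at most $|a|_n$ in $L^\infty(I)$. This gives convergence, which is uniform if $s>1$. In that case $\epsilon_w\le\sum_{l\ge1}\max_{v\in\Omega_l}a_{wv}$. So $|\epsilon|_n\le\sum_{l\ge1}|a|_{n+l}$, and \eqref{young} applies. Finally, the jumps of $P^{(n)}$ are at most $|[P]|_n$, which tends to zero.
\end{proof}

Let $\langle g\rangle_w$ be the mean of $|g|$ on $Z_w$. On $Z_{w0}$ it is bounded by the maximal function of $g$ over cells. The cells $Z_{w0}$, $w\in\Omega$, are essentially disjoint and have measure $3^{-|w|-1}$. Doob's inequality and duality therefore give
\begin{equation}\label{carleson}
\sum_{w\in\Omega}3^{-|w|}\langle g\rangle_w^p\lesssim\|g\|_p^p,\qquad
\Big\|\sum_{w\in\Omega}c_w1_{Z_w}\Big\|_p^p\lesssim\sum_{w\in\Omega}3^{-|w|}|c_w|^p.
\end{equation}

\subsection{A restriction theorem}

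\begin{proposition}\label{analysis}
For $m\ge1$ there is a linear map $\mathsf A$ from $L^p(\SG)$ to fields in $\cH_{m-1}$ such that $\|\mathsf Au\|_{(r)}\lesssim\|u\|_{L^p_\sigma}$ for $0\le\sigma\le2m$. If $u$ is continuous, then $(\mathsf Au)^{(n)}\to u|_I$ uniformly.
\end{proposition}
\begin{proof}
By Lemma \ref{basis}(a) and symmetry, an element of $\cH_{m-1}$ is determined by its restriction to $Z_0$. Orthogonal projection in $L^2(Z_0)$ thus defines a projection $\pi$ onto $\cH_{m-1}$ with $\|\pi u\|_\infty\lesssim\|u\|_{L^1(Z_0)}$. Let $P=\mathsf Au$ be given by $P_w=\pi(u\circ F_w)$. Since $\pi$ fixes constants, the last assertion follows from uniform continuity.

By interpolation it suffices to prove the estimate for $\sigma=2k$, $0\le k\le m$. For $k=0$, sum the inequalities $3^{-|w|}\|P_w\|^p\lesssim\int_{Z_{w0}}|u|^p\,d\mu$. For $k\ge1$, write
\[u\circ F_w=h_w+(-G)^kg_w,\qquad h_w\in\cH_{k-1},\quad g_w=\Delta^k(u\circ F_w).\]
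Put $a_w=\|g_w\|_1=5^{-k|w|}\langle\Delta^ku\rangle_w$. Then
\[\|P_w-h_w\|_\infty+\|P_w-u\circ F_w\|_\infty\lesssim a_w,\]
so $\|\partial P(wi)\|\lesssim a_w+a_{wi}$.

The entries of $J_0h_{w^+}-J_1h_w$ with $j\ge k$ vanish. For $j<k$, the jets of $u\circ F_w$ and $u\circ F_{w^+}$ match, and those of $(-G)^kg_w$ are $O(a_w)$ by \eqref{normal}. Hence $|[P](w)|\lesssim a_w+a_{w^+}$. Finally $\|P_\emptyset\|\lesssim\|u\|_p$, and $\|a\|_{\ell(r)}\lesssim\|\Delta^ku\|_p$ by \eqref{carleson}.
\end{proof}

Thus $R=\tr\circ\mathsf A$ is bounded from $L^p_\sigma$ to $L^p(I)$ for $b_0<\sigma\le2m$. It agrees with restriction on continuous functions. These are dense, so $R$ does not depend on $m$. For $\sigma>b_1$ all functions in $L^p_\sigma$ are continuous \cite{S1}.

The order $b_2$ decides how far the degree of the field can be lowered.

\begin{proposition}\label{reduce}
Let $m\ge0$.

(a) If $b_0<\sigma<2m+b_2$ and $u\in L^p_\sigma$, there is a field $P$ in $\cG_m$ with $\tr P=Ru$ and $\|P\|_{(r)}\lesssim\|u\|_{L^p_\sigma}$.

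(b) If $\sigma\ge2m+b_2$, there is $h\in\cH_m$ such that the family $\inf_{g\in\cG_m}\|h\circ F_w-g\|_I$ is not in $\ell(r)$.
\end{proposition}
\begin{proof}
(a) Since $\sigma<2m+2$, we may take $P'=\mathsf Au$ in $\cH_m$. Put $y_w=\nu_mP'_w$. By Lemma \ref{matrices}, $y_{wi}=5^{-m}M_iy_w+\nu_m\partial P'(wi)$. Iterating,
\[|y|_n\lesssim\sum_{l=0}^n5^{-ml}\Lambda_l|\partial P'|_{n-l}.\]
As $5^{-m}r\lambda<1$, \eqref{young} gives $\|y\|_{\ell(r)}\lesssim\|P'\|_{(r)}$. Let $P_w$ be the image of $P'_w$ under a fixed projection onto $\cG_m$. Then $\|P_w-P'_w\|\lesssim|y_w|$. This proves the norm bound. It also gives $\tr P=\tr P'$, since $2^{-n/p}|y|_n\to0$.

(b) By Proposition \ref{kernel}(a), the seminorm $\inf_{g\in\cG_m}\|h-g\|_I$ on $\cH_m$ has kernel $\cG_m$. So it is comparable to $|\nu_mh|$. If (b) failed, taking $\nu_mh$ to be the two coordinate vectors would give $\sum_n(5^{-m}r)^{np}\Lambda_n^p<\infty$. This contradicts $\Lambda_n\ge\lambda^n$ and $5^{-m}r\lambda\ge1$.
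\end{proof}

\subsection{An extension theorem}

\begin{proposition}\label{synthesis}
For $m\ge1$ there is a linear map $\mathsf E$ on fields in $\cH_{m-1}$ such that $\|\mathsf EP\|_{L^p_\sigma}\lesssim\|P\|_{(r)}$ for $0\le\sigma\le2m$, whenever the right side is finite. If $\sigma>b_0$, then $R\mathsf EP=\tr P$.
\end{proposition}
\begin{proof}
Let $Q=(Q_w)$ be any family in $L^\infty_{2m}$. Define $u_n$ by
\[u_n\circ F_w=Q_w+H_1[Q](w)-H_\uparrow J_\uparrow Q_w\qquad(w\in\Omega_n),\]
and $u_n=0$ on the other cells of level $n$. The jets match at every junction, so $u_n\in L^\infty_{2m}$. For $0\le k\le m$,
\[|\Delta^ku_n|\lesssim5^{kn}\sum_{w\in\Omega_n}(\|Q_w\|+\|Q_{w^+}\|)1_{Z_w}.\]
By \eqref{carleson}, $\mathsf SQ=\sum_nu_n$ defines a bounded map $\mathsf S:\ell(r)\to L^p_\sigma$ for $\sigma=0,2,\dots,2m$. By interpolation it is bounded for $0\le\sigma\le2m$. The series converges in $L^p_\sigma$, since the truncations of $Q$ converge in $\ell(r)$.

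Given $P$, put
\[\hat P_w=P_w+H_1[P](w),\qquad Q=\partial\hat P,\qquad\mathsf EP=\mathsf SQ.\]
Then $\|Q\|_{\ell(r)}\lesssim\|P\|_{(r)}$, which proves the estimate. By construction $[\hat P]=0$. The functions $\hat P_w\circ F_i$ then also have matching jets along $I$, so $[Q]=0$. The terms with $H_\uparrow$ vanish on $I$. Hence $u_0+\dots+u_n=\hat P^{(n)}$ on $I$. For $\sigma>b_0$ this tends to $\tr P$, because $\|\hat P^{(n)}-P^{(n)}\|_p\lesssim2^{-n/p}|[P]|_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We have constructed $R$ for $\sigma>b_0$. For $\sigma\le b_0$, take the constants $P_w=\min(|w|/N,1)$. Then $\mathsf EP$ is a finite sum, is continuous, and equals $1$ on $I$. Its norm is $O(N^{1/p-1})$. So restriction is unbounded.

Now let $b_0<\sigma<b_3$, that is, $0<\alpha<1$. We use the familiar dyadic description of Besov spaces (compare \cite{KSW}):
\begin{equation}\label{besov}
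B^{p,p}_\alpha(I)=\{\tr c:\ c\text{ is a field of constants},\ \|c\|_{(r)}<\infty\}.
\end{equation}
To check it, recall that the Besov norm is equivalent to $\|f\|_p+\|(2^{n\alpha}\omega_n)\|_{\ell^p}$, where $\omega_n$ is the $L^p$ modulus of continuity at scale $2^{-n}$. If $c_w$ is the mean of $f$ on $I_w$, then $|\partial c|_n\lesssim|[c]|_n\le2^{n/p}\omega_n$ for $n\ge1$. Conversely, if $f=\tr c$, then
\[\omega_n\le2^{-n/p}|[c]|_n+2\sum_{l>n}2^{-l/p}|\partial c|_l,\]
and Young's inequality applies.

For $b_0<\sigma<b_2$, Propositions \ref{reduce}(a) (with $m=0$) and \ref{synthesis} now give $L^p_\sigma|_I=B^{p,p}_\alpha(I)$. For $b_2\le\sigma<b_3$, take the harmonic function of Proposition \ref{reduce}(b). Its trace is not in $B^{p,p}_\alpha(I)$, by \eqref{besov} and Lemma \ref{limit}.

For $\sigma\ge b_3$, we show that the smooth function $f(t)=t$ is not a trace. Fix $m\ge\sigma/2$. By \eqref{geom}, the distance $\delta$ in $C(I)$ from $f$ to $\cH_{m-1}|_I$ is positive. The distance from $f\circ F_w$ is $2^{-|w|}\delta$, and this family is not in $\ell(r)$ when $r\ge\kappa$. Proposition \ref{analysis} and Lemma \ref{limit} finish the proof.
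\end{proof}

\section{A trace theorem for all higher orders}
Fix $m\ge1$, and let $\sigma>b_1$, so that $r>1$. Write
\[\chi(s)=\prod_{i=1}^m(s-5^{-i})=\sum_{l=0}^m\chi_ls^l.\]
We use two kinds of differences, as in \cite{CLST}. One tests the extension algorithm inside an interval, and the other tests the matching conditions. Products such as $\chi$ were used to remove geometric sequences on the middle line in \cite{CQ2}.

\begin{definition}\label{diff}
Let $f\in C(I)$, $w\in\Omega_n$ and $g_w=\Pi(f\circ F_w)$.

(a) $D'f(w)$ is the vector of values of $f\circ F_w-g_w$ on $F_1X_m\cup F_2X_m$.

(b) If the right endpoint $x$ of $I_w$ is $1$, put $D''f(w)=0$. Otherwise put
\[D''f(w)=\sum_{l=0}^m\chi_l\big(f(x+2^{-n-l})-2f(x)+f(x-2^{-n-l})\big).\]

(c) Put $D_mf=(D'f,D''f)$ and $\|f\|_{\cT^m_\sigma}=\|f\|_I+\|D_mf\|_{\ell(r)}$.

(d) For $1\le j<m$, put $d_jf(w)=5^{jn}\big(\Delta^jg_w(1)-\Delta^jg_w(0)\big)$. If $\sigma=2j+b_3$, the norm of $\hat\cT^m_\sigma$ is $\|f\|_{\cT^m_\sigma}+\|\hat d_jf\|_{\ell(\kappa)}$.
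\end{definition}

All these expressions use only the values of $f$ on $U_{n+2m}$, where $U_k=I\cap2^{-k}\mathbb Z$.

\smallskip
\textbf{Remark.} For $m=1$, the nontrivial entries of $D'f(\emptyset)$ are
\[f(\tfrac14)-\tfrac45f(\tfrac12)-\tfrac8{25}f(0)+\tfrac3{25}f(1)\]
and its reflection, and $D''$ is $-\frac85$ times the second kind of difference in \cite{CLST}. So for $p=2$, $\cT^1_\sigma$ is the space $\cT_\sigma$ of that paper. For $m=2$, one has $d_1f(\emptyset)=\sum_{l=0}^3k_l(f(2^{-l})-f(0))$, where $\sum k_ls^l=\frac{375}{448}(5s-1)(5s-3)(17-25s)$.

\subsection{A restriction theorem}
Let $w^{[l]}$ be the word $w$ followed by $l$ letters $2$. For a function $\zeta$ on the dyadic points, write $\nabla\zeta(w)=\zeta(F_w1)-\zeta(F_w0)$.

\begin{lemma}\label{compare}
Let $f\in C(I)$, let $P$ be a field in $\cG_m$, and put $\epsilon_w=\|f\circ F_w-P_w\|_I$. Then
\begin{equation}\label{c1}
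|D'f(w)|+\big|5^{-j|w|}d_jf(w)-\Delta^jP_w(1)+\Delta^jP_w(0)\big|\lesssim\epsilon_w.
\end{equation}
If $w^+$ exists, then for $l\ge0$,
\begin{equation}\label{c2}
\Big|D''f(w^{[l]})-\sum_{i<m}\beta_i\chi(s_i)s_i^l\,(\nu^0_iP_{w^+}-\nu^1_iP_w)\Big|\lesssim\epsilon_w+\epsilon_{w^+}.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{kernel}(b), $\|g_w-P_w\|_I\lesssim\epsilon_w$. Together with Proposition \ref{kernel}(c), this gives \eqref{c1}. Up to an error $O(\epsilon_w+\epsilon_{w^+})$, the number $D''f(w^{[l]})$ equals
\[\sum_{k=0}^m\chi_k\big(h(2^{-l-k})-h(0)\big),\qquad h=P_{w^+}+\check P_w\in\cG_m.\]
Insert \eqref{geom}. Its second sum drops out, because $\chi(5^{-i-1})=0$ for $i<m$. Its first sum gives \eqref{c2}.
\end{proof}

\begin{theorem}\label{restr}
For $b_1<\sigma<2m+b_2$, the map $R:L^p_\sigma\to\cT^m_\sigma$ is bounded. If $\sigma=2j+b_3$ with $1\le j<m$, it is bounded into $\hat\cT^m_\sigma$.
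\end{theorem}
\begin{proof}
Let $f=Ru$, and take $P$ from Proposition \ref{reduce}(a). By Lemma \ref{limit}, $f$ is continuous and $\|f\|_I+\|\epsilon\|_{\ell(r)}\lesssim\|u\|_{L^p_\sigma}$. By Lemma \ref{compare},
\[|D_mf(w)|\lesssim\epsilon_w+\epsilon_{w^+}+|[P](w)|.\]
This proves the first assertion.

Now let $\sigma=2j+b_3$, so that $r=5^j\kappa$. The field $\tilde P_w=5^{j|w|}\Delta^jP_w$ satisfies $\partial\tilde P(w)=5^{j|w|}\Delta^j\partial P(w)$ and $|[\tilde P](w)|\le5^{j|w|}|[P](w)|$. Hence $\|\tilde P\|_{(\kappa)}\lesssim\|P\|_{(r)}$. Since $\kappa>1$, the function $\zeta=\tr\tilde P$ is continuous. Lemma \ref{limit} for $\tilde P$ and \eqref{c1} show that $\eta=d_jf-\nabla\zeta$ satisfies $\|\eta\|_{\ell(\kappa)}\lesssim\|u\|_{L^p_\sigma}$. By H\"older's inequality,
\[\Big|\sum_{v\in\Omega_l}d_jf(wv)-\nabla\zeta(w)\Big|=\Big|\sum_{v\in\Omega_l}\eta(wv)\Big|\le\kappa^l|\eta|_{|w|+l}\longrightarrow0.\]
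So $\hat d_jf$ exists and equals $\eta$.
\end{proof}

\subsection{An extension theorem}
Call a scalar family $a$ \emph{additive} if $a(w1)+a(w2)=a(w)$ for all $w$. Equivalently, $a=\nabla\zeta$ for a unique function $\zeta$ on the dyadic points with $\zeta(0)=0$. The following Hardy inequality is the source of the exceptional orders.

\begin{lemma}\label{hardy}
Let $s\ne\kappa$, and suppose $e(w)=a(w1)+a(w2)-a(w)$ belongs to $\ell(s)$. There is $\eta$, depending linearly on $e$, such that $a-\eta$ is additive and $\|\eta\|_{\ell(s)}\lesssim\|e\|_{\ell(s)}$. The formula for $\eta$ depends only on the sign of $s-\kappa$.
\end{lemma}
\begin{proof}
We need $\eta(w1)+\eta(w2)-\eta(w)=e(w)$. If $s>\kappa$, put $\eta(w)=-\sum_{v\in\Omega}e(wv)$. H\"older's inequality gives $|\eta|_n\le\sum_{l\ge0}\kappa^l|e|_{n+l}$. If $s<\kappa$, put $\eta(\emptyset)=0$ and $\eta(w1)=\eta(w2)=\frac12(\eta(w)+e(w))$. Then $|\eta|_n\le\sum_{l\ge1}\kappa^{-l}|e|_{n-l}$. In both cases \eqref{young} applies.
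\end{proof}

\begin{theorem}\label{ext}
Let $\sigma>b_1$. Put $\cT=\hat\cT^m_\sigma$ if $\sigma=2j+b_3$ for some $1\le j<m$, and $\cT=\cT^m_\sigma$ otherwise. There is a bounded linear map $E:\cT\to L^p_\sigma$ with $REf=f$.
\end{theorem}
\begin{proof}
We construct a field $P$ in $\cH_{m-1}$, linear in $f$, with $\tr P=f$ and $\|P\|_{(r)}\lesssim\|f\|_\cT$. Then $Ef=\mathsf EP$ works, where Proposition \ref{synthesis} is applied with any integer $m'\ge\max(m,\sigma/2)$. Call a family \emph{controlled} if its $\ell(r)$ norm is $\lesssim\|f\|_\cT$.

\emph{Step 1: the interpolants.} Consider the field $g_w=\Pi(f\circ F_w)$. The values of $\partial g(wi)\in\cH_{m-1}$ on $X_m$ are entries of $D'f(w)$. By Proposition \ref{kernel}(b),
\begin{equation}\label{vert}
\|\partial g(wi)\|_I\lesssim|D'f(w)|.
\end{equation}
Since $f$ is continuous and $\Pi$ fixes constants, $\tr g=f$. By Lemma \ref{limit},
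\begin{equation}\label{eps}
\epsilon_w=\|f\circ F_w-g_w\|_I\quad\text{satisfies}\quad\|\epsilon\|_{\ell(r)}\lesssim\|f\|_{\cT^m_\sigma}.
\end{equation}
The matrix $(\beta_i\chi(s_i)s_i^l)_{0\le l,i<m}$ is invertible, by Lemma \ref{nonzero} and because $\chi(s_i)\ne0$. So \eqref{c2} gives
\begin{equation}\label{flux}
|\nu^0_ig_{w^+}-\nu^1_ig_w|\lesssim\epsilon_w+\epsilon_{w^+}+\sum_{l<m}|D''f(w^{[l]})|,
\end{equation}
and the right side is controlled. Also $g_{w^+}(0)=g_w(1)$, since $0,1\in X_m$.

\emph{Step 2: the values of $\Delta^j$.} Let $1\le j<m$ and $w\in\Omega_n$. By scaling,
\[d_jf(w1)+d_jf(w2)-d_jf(w)=5^{j(n+1)}\sum_{i=1,2}\Big[\Delta^j\big(\partial g(wi)\big)\Big]_{t=0}^{t=1}.\]
By Proposition \ref{kernel}(c) and \eqref{vert}, this is $O(5^{jn}|D'f(w)|)$. If $5^{-j}r\ne\kappa$, take $\eta_j$ from Lemma \ref{hardy} with $s=5^{-j}r$. If $5^{-j}r=\kappa$, take $\eta_j=\hat d_jf$; then $d_jf-\eta_j$ is additive by its definition as a limit. In either case
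\[d_jf=\nabla\zeta_j+\eta_j,\qquad\zeta_j(0)=0,\]
and $5^{-j|w|}\eta_j(w)$ is controlled.

\emph{Step 3: the field.} For $w\in\Omega_n$, define
\[P_w=g_w+\sum_{j=1}^{m-1}5^{-jn}\zeta_j(F_w0)\,C_j.\]
The added terms change neither the values on $I$ nor the numbers $\nu^t_i$. So $\tr P=f$, and \eqref{vert} and \eqref{flux} hold for $P$. For $j\ge1$ we have $\Delta^jg_w(0)=0$, because $g_w\in\mathcal P_m$. Hence, for $1\le j<m$,
\[\Delta^jP_w(0)=5^{-jn}\zeta_j(F_w0),\qquad\Delta^jP_w(1)=5^{-jn}\big(\zeta_j(F_w1)+\eta_j(w)\big).\]
It follows that
\begin{align*}
\Delta^jP_{w^+}(0)-\Delta^jP_w(1)&=-5^{-jn}\eta_j(w),\\
\Delta^j\big(\partial P(w1)\big)(0)&=0,\\
\Delta^j\big(\partial P(w2)\big)(1)&=5^{-j(n+1)}\big(\eta_j(w2)-\eta_j(w)\big).
\end{align*}
The first identity and Step 1 show that $[P]$ is controlled. The other two, together with \eqref{vert}, Proposition \ref{kernel}(c) and $P_\emptyset=\Pi f$, show that $\partial P$ is controlled.
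\end{proof}

Theorems \ref{restr} and \ref{ext} prove Theorem \ref{exc}(a) and the ``if'' part of Theorem \ref{main}. If $\sigma\ge2m+b_2$, the function $h$ of Proposition \ref{reduce}(b) lies in $L^p_\sigma$, but $h|_I\notin\cT^m_\sigma$ by \eqref{eps}. To finish Theorem \ref{main}, it remains to consider exceptional orders $2j+b_3<2m+b_2$. These have $j<m$.

\section{The exceptional orders}
In this section $\sigma=2j+b_3$ with $1\le j<m$, so $2^{1/p}r=2\cdot5^j$. We construct a function that passes every local test but is not a trace.

Choose $h\in\spn\{T_0,\dots,T_j\}$ with $\Delta^ih(1)=\delta_{ij}$ for all $i$. This is a triangular system with diagonal entries $\gamma_0\ne0$. By Lemma \ref{basis}, $J_0h=0$. For $n\ge1$ define $f_n\in C(I)$ by
\[f_n\circ F_{w1}=(2\cdot5^j)^{-n}h,\qquad f_n\circ F_{w2}=-(2\cdot5^j)^{-n}\check h\qquad(w\in\Omega_{n-1}),\]
and put
\[f_*=\sum_{n\ge1}\frac{f_n}n.\]

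\begin{lemma}\label{example}
For every $\tau>b_1$,
\begin{equation}\label{sum}
\Big\|\sum_na_nf_n\Big\|_{\cT^m_\tau}\lesssim\big\|(5^{n(\tau-\sigma)/2}a_n)\big\|_{\ell^p}.
\end{equation}
Moreover $f_*\in\cT^m_\sigma$ and $f_*\notin L^p_\sigma|_I$.
\end{lemma}
\begin{proof}
The function $f_n$ vanishes on $U_n$. So $D_mf_n(w)=0$ and $d_jf_n(w)=0$ for $|w|\le n-2m$. The numbers $\nu_i$ of neighboring pieces match, since $\nu^1_ih=\nu^0_i(-\check h)$ and $\nu^1_i(-\check h)=\nu^0_ih=0$. By Lemma \ref{compare}, $D_mf_n(w)=0$ also for $|w|\ge n$. Hence $f=\sum a_nf_n$ satisfies
\[|D_mf|_l\lesssim r^{-l}\sum_{l<n<l+2m}|a_n|,\qquad\|f\|_I\lesssim\sum_n2^{-n/p}r^{-n}|a_n|.\]
Since $r(\tau)/r=5^{(\tau-\sigma)/2}$ and $r(\tau)>1$, this gives \eqref{sum}. As $p>1$, it follows that $f_*\in\cT^m_\sigma$.

Both $\Delta^jh$ and $\Delta^j(-\check h)$ increase by $1$ from $0$ to $1$. By \eqref{c1} and telescoping, $\sum_{w\in\Omega_l}d_jf_n(w)=1$ for $l\ge n$. This sum is $0$ for $l\le n-2m$, and is $O(1)$ in between. Therefore
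\[\sum_{w\in\Omega_l}d_jf_*(w)=\sum_{n\le l}\frac1n+O(1)\longrightarrow\infty.\]
So $\hat d_jf_*(\emptyset)$ does not exist, and $f_*$ is not a trace by Theorem \ref{restr}.
\end{proof}

This completes the proof of Theorem \ref{main}. The same function rules out every other choice of differences.

\begin{definition}\label{scheme}
A \emph{finite difference scheme} is an operator
\[\Theta f(w)=\Theta_0(f\circ F_w,\,f\circ F_{w^+}),\]
where $\Theta_0$ is a vector-valued linear function of the values of its two arguments on a fixed grid $U_N$.
\end{definition}

For example, $\cT^m_\sigma$ is defined by the scheme $(D'f(w),D'f(w^+),D''f(w))$.

\begin{proof}[Proof of Theorem \ref{exc}(b)]
Suppose that $\Theta f\in\ell(r)$ for every $f\in L^p_\sigma|_I$. It suffices to show that $\Theta f_*\in\ell(r)$.

Let $\mathcal V$ be the space of pairs $y=(g,g')\in\cH_j\times\cH_j$ with $g(1)=g'(0)$ and $\nu^1_ig=\nu^0_ig'$ for all $i$. It is invariant under
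\[A_1y=(g\circ F_1,g\circ F_2),\qquad A_2y=(g\circ F_2,g'\circ F_1).\]
Write $A_v=A_{v_l}\cdots A_{v_1}$ for $v\in\Omega_l$. If $(f\circ F_w,f\circ F_{w^+})=y$ on $I$, then $\Theta f(wv)=\Theta_0A_vy$.

Given $y\in\mathcal V$, let $f$ be defined by $(f\circ F_1,f\circ F_2)=y$. By Lemma \ref{compare}, $D_mf$ and $\hat d_jf$ vanish at all nonempty words. So $f$ is a trace, by Theorem \ref{ext}. Consequently
\[\rho_l(y)=\Big(\sum_{|v|\ge l}r^{p|v|}|\Theta_0A_vy|^p\Big)^{1/p}\]
are finite seminorms on $\mathcal V$ that decrease to zero. As $\mathcal V$ is finite dimensional, $\rho_L\le\frac12\rho_0$ for some $L\ge1$. Then
\[\rho_{l+L}(y)^p=r^{pl}\sum_{v\in\Omega_l}\rho_L(A_vy)^p\le2^{-p}\rho_l(y)^p,\]
so $\rho_l\lesssim2^{-l/L}\rho_0$.

At level $n$, each pair of neighboring pieces of $(2\cdot5^j)^nf_n$ is $(h,-\check h)$ or $(-\check h,h)$. Both lie in $\mathcal V$. Assign the second pair to the last interval as well; this only adds terms to the sums. Since $2^{1/p}r=2\cdot5^j$, we obtain $r^l|\Theta f_n|_l\lesssim2^{-(l-n)/L}$ for $l\ge n$. The left side vanishes for $l\le n-N$ and is bounded for $n-N<l<n$. Hence
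\[r^l|\Theta f_*|_l\lesssim\sum_{n\ge1}\frac{2^{-|l-n|/L}}n,\]
and this sequence belongs to $\ell^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interp}]
Here $\sigma=(1-\theta)\sigma_0+\theta\sigma_1$ need not be exceptional. Take $2m\ge\sigma_1$, and write $Y=[L^p_{\sigma_0}|_I,L^p_{\sigma_1}|_I]_\theta$.

(a) By Proposition \ref{analysis} and the proof of Proposition \ref{synthesis}, $R\mathsf S$ maps $\ell(r(\tau))$ boundedly onto $L^p_\tau|_I$ for $b_0<\tau\le2m$. Interpolating $R\mathsf S$ and $D_m$ gives
\[L^p_\sigma|_I\subset Y\subset\cT^m_\sigma.\]
If $\sigma$ is not exceptional, the outer spaces coincide. If it is, interpolate \eqref{sum} between $\tau=\sigma_0$ and $\tau=\sigma_1$, using Theorem \ref{main}. This gives $f_*\in Y\setminus L^p_\sigma|_I$.

(b) If no exceptional order lies between $\sigma_0$ and $\sigma_1$, Theorem \ref{ext} with $m'=m$ gives the same map at both orders. Otherwise choose $\theta$ so that $\sigma$ is exceptional, and suppose a common extension map $E$ exists. Interpolating the map $f\mapsto(\partial\mathsf AEf,[\mathsf AEf])$ shows that $P=\mathsf AEf_*$ has $\|P\|_{(r(\sigma))}<\infty$. Also $\tr P=f_*$. By Proposition \ref{synthesis}, $f_*\in L^p_\sigma|_I$, which contradicts Lemma \ref{example}.
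\end{proof}

\section{Related results and remaining questions}
The same differences describe the trace of the $L^\infty$ domain of $\Delta^m$. The case $m=1$ is \cite[Theorem 5.1]{CLST}.

\begin{theorem}
For every $m\ge1$,
\[L^\infty_{2m}|_I=\Big\{f\in C(I):\sup_{w\in\Omega}5^{m|w|}|D_mf(w)|<\infty\Big\}.\]
\end{theorem}
\begin{proof}
Take $p=\infty$, $r=5^m$ and $\kappa=2$, with suprema in the sequence norms. Lemmas \ref{limit}, \ref{compare} and \ref{hardy} are unchanged. So is the case $k=m$ of Proposition \ref{analysis}, where \eqref{carleson} is replaced by $\langle g\rangle_w\le\|g\|_\infty$. As in Theorem \ref{restr}, this gives the inclusion $\subset$.

Conversely, $5^{-j}r>2$ for $j<m$. So the three steps of Theorem \ref{ext} give a field $P$ in $\cH_{m-1}$ with $\tr P=f$ and $\|\partial P(w)\|+|[P](w)|\lesssim5^{-m|w|}$. Since $\sum(2/3)^n<\infty$, Proposition \ref{synthesis} with $p=2$ gives $u=\mathsf EP\in L^2_{2m}$ with $u|_I=f$. In the notation of that proof,
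\[u\circ F_w=P_w+H_1[P](w)-H_\uparrow J_\uparrow Q_w\quad\text{on }Z_0.\]
As $\Delta^mP_w=0$, we get $|\Delta^mu|\lesssim1$ on each $Z_{w0}$, uniformly in $w\in\Omega$. These cells cover $\SG$ up to a null set.
\end{proof}

In \cite[Section 5]{CLST} it is asked which Besov spaces contain the traces of multiharmonic functions. The answer does not depend on the degree.

\begin{proposition}
Let $h$ be multiharmonic and not constant on $I$, and let $0<\alpha<1$. Then $h|_I\in B^{p,p}_\alpha(I)$ if and only if $\alpha<\alpha(b_2)$. For $p=2$ the threshold is $\alpha(b_2)\approx0.9845$.
\end{proposition}
\begin{proof}
Sufficiency follows from Theorem \ref{low}. For necessity, let $\mathcal W$ be the space of multiharmonic functions with trace in $B^{p,p}_\alpha(I)$, and suppose $h\in\mathcal W$. The space $\mathcal W$ contains all $C_j$, and is invariant under reflection and under composition with $F_1,F_2$. The eigenvalues of the $S_j$ and $T_j$ in Lemma \ref{basis}(a) are distinct. So $\mathcal W$ contains each $S_j$ or $T_j$ that occurs in the expansion of one of its elements.

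Let $j$ be the least index that occurs. Then $\nu_j(\mathcal W\cap\cH_j)$ is a nonzero subspace of $\CC^2$ invariant under $M_1$ and $M_2$. These matrices have no common eigenvector, so the subspace is $\CC^2$. Thus both $S_j$ and $T_j$ lie in $\mathcal W$. If $j\ge1$, the coefficient of $S_{j-1}$ in $\check T_j\in\mathcal W$ is $-\partial_nT_1(q_2)$. By \eqref{normal}, symmetry, and $T_0=\gamma_0(\varphi_2-\varphi_0)$,
\[\partial_nT_1(q_2)=3\gamma_1+\frac{\gamma_0}2\int(\varphi_2-\varphi_0)^2\,d\mu>0.\]
This contradicts the choice of $j$. Hence $j=0$ and $\cH_0\subset\mathcal W$. The proof of Theorem \ref{low} shows that this forces $\alpha<\alpha(b_2)$.
\end{proof}

Two questions remain. The first is the case $p=1$, where the first inequality in \eqref{carleson} fails. The second concerns other self-similar sets, such as gaskets of higher level. Our location of the exceptional orders rests on Proposition \ref{kernel}(a), so one would first have to find the multiharmonic functions that vanish on an edge.

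\end{document}
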